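\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont,cite,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathds{1}}

\title{A Short Proof of the Composition Theorems\\ for Information Leakage Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adversary who makes repeated noisy observations of a private random variable eventually learns its value, and a composition theorem says how fast this happens. Taylor, Vippathalla and Coon showed that, for broad classes of pointwise and global leakage metrics, the rate is the minimum Chernoff information of the channel. We give a short, self-contained proof of their three theorems. The gap between the leakage and its limit is bounded above and below by powers of the Bayes error probability, with exponents arbitrarily close to one. These bounds hold for every channel. They come from convexity and, for the distribution of pointwise leakage, from two test functions. Conditional independence is used only to find the exponent of the Bayes error, which takes one change of measure. The proof covers channels with zero entries, and shows that the global rate is exact under a weaker hypothesis than the original one.
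\end{abstract}

\section{Introduction}
Suppose that a private variable $X$ is sent through a noisy channel $n$ times, and that an adversary sees all of the outputs. A pointwise leakage metric, such as pointwise maximal leakage (PML) \cite{saeidian}, scores the particular outputs that were seen, and is therefore a random variable. A global metric, such as mutual information, gives one number for the whole system. In either case we want to know how quickly the leakage approaches the value that it takes when $X$ is disclosed.

For several global metrics the answer has been known for some time. The error probability of the best guess of $X$ decays at a rate equal to the minimum Chernoff information $C$ between two rows of the channel \cite{chernoff,leang}. Hellman and Raviv \cite{hellman} compared this probability with conditional entropy, and Kanaya and Han \cite{kanaya} showed that the two have the same exponent. Related results concern finite decision problems \cite{moscarini}, min entropy leakage \cite{boreale}, the Sibson and Arimoto mutual informations \cite{wu}, and multi-view channels \cite{rameshwar}.

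Taylor, Vippathalla and Coon \cite{tvc} obtained the rate $C$ for axiomatically defined classes of metrics, both pointwise and global. Their proof follows \cite{wu} in using the method of types. It passes through six auxiliary lemmas, a set of types that changes with $n$, and a case analysis of the crossings of two distribution functions. We know of no other proof in this generality.

\vspace{2mm}
\noindent This paper makes three contributions.
\begin{enumerate}
\item We prove Theorems 1--3 of \cite{tvc} by comparing leakage with the Bayes error. No types are used, and no result of \cite{tvc} or of large deviations theory is assumed.
\item We obtain the comparison for arbitrary channels. In particular it covers erasure channels, whose posteriors may be near a vertex of the simplex only when they equal it.
\item We show that equality in the global theorem already follows from the strict local maximum axiom of \cite{tvc}, without a quantitative lower bound on the leakage function.
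\end{enumerate}
The plan of comparing an information measure with an error probability goes back to \cite{hellman,kanaya}, and a link with hypothesis testing is offered as intuition in \cite[Sec.~V]{tvc}. The main new step is the lower bound for the distribution of pointwise leakage.

\subsection{Notation}
The alphabets $\mathcal X$ and $\mathcal Y$ are finite, and $m:=|\mathcal X|\ge2$. The simplex of probability vectors on $\mathcal X$ is $\mathcal P_{\mathcal X}$, and its vertex at $x$ is $E_x$. We write $Q_X$ for the prior and $Q_x$ for $Q_{Y|X=x}$. Logarithms have base $2$, and $\log0=-\infty$.

\section{Asymptotic Behaviour of Information Leakage}
The model is that of \cite{tvc}. The prior has full support, and the rows $Q_x$ are distinct.\footnote{Inputs with identical rows are merged beforehand, as in \cite[Remark 1]{tvc}.} Given $X=x$, the observations $Y_1,Y_2,\dots$ are i.i.d.\ with law $Q_x$. The posterior $\pi_n:=Q_{X|Y^n}$ is a random point of $\mathcal P_{\mathcal X}$. The minimum Chernoff information is
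\[
C:=\min_{x\ne x'}\mathscr C(Q_x\|Q_{x'}),\qquad
\mathscr C(Q_x\|Q_{x'}):=-\log\min_{0\le\lambda\le1}\sum_y Q_x(y)^\lambda Q_{x'}(y)^{1-\lambda},
\]
where the sum runs over the common support of the two rows. Taking $\lambda=1/2$ and using the Cauchy--Schwarz inequality shows that $C>0$. We allow $C=\infty$.

\section{Pointwise Leakage}
A pointwise metric is a real function $f(P,Q_X)$ of the posterior and the prior. The prior is fixed throughout, so we write $f(P)$. Put
\[
L_n:=f(\pi_n),\qquad i_X(x):=f(E_x),\qquad I_X:=i_X(X).
\]

\subsection{Axioms and Conditions on the Pointwise Leakage Function}
The axioms of \cite{tvc} are listed below. Only A3 and A5 will be needed, and we say when they are assumed.
\begin{enumerate}[label=\textbf{A\arabic*.}]
\item $f(Q_X)=0$.
\item $f(E_x)>0$ for every $x$.
\item $f(\sum_j\lambda_jP_j)\le\max_j f(P_j)$ for every convex combination.
\item $f(E_x)\le f(E_{x'})$ whenever $Q_X(x)\ge Q_X(x')$.
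\item $f$ has a strict local maximum at every vertex.
\end{enumerate}
The behaviour of $f$ near the vertices is restricted as follows.

\begin{condition}\label{c1}
There are $A\ge0$, $B>0$ and $a,b\in\mathbb R$ such that, for every $x$ and every $P\neq E_x$ close enough to $E_x$,
\[
Az\Big(\log\frac1z\Big)^{a}\le f(E_x)-f(P)\le Bz\Big(\log\frac1z\Big)^{b},\qquad z:=1-P(x).
\]
\end{condition}

\subsection{Composition Theorems for Pointwise Leakage}
\begin{theorem}[{\cite[Th.~1]{tvc}}]\label{t1}
Let $f$ satisfy Condition~\ref{c1}. With probability one, $L_n\to I_X$ and $L_n\le I_X$ for all sufficiently large $n$.
\end{theorem}

The speed of convergence is measured through the cumulative distribution functions:
\[
D_n:=\|F_{L_n}-F_{I_X}\|_1=\int|F_{L_n}(l)-F_{I_X}(l)|\,\mathrm dl .
\]
In \cite{tvc} this integral is taken over $[\min f,\max f]$, which is assumed there to be a finite interval. We make that assumption explicit. We also write the upper bounds of \cite{tvc} with $\limsup$, so as not to presuppose that a limit exists.

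\begin{theorem}[{\cite[Th.~2]{tvc}}]\label{t2}
Let $f$ be bounded and satisfy Condition~\ref{c1}. Then
\[
\limsup_{n\to\infty}\frac1n\log D_n\le-C .
\]
If $A>0$ and $f$ satisfies A3, then the limit exists and equals $-C$.
\end{theorem}

\section{Global Leakage}
A global metric is built from $f$ and two real functions $g_1$ and $g_2$. With $h:=g_1\circ f$, the leakage and its limiting value are
\[
\mathcal L_n:=g_2\big(\E\,h(\pi_n)\big),\qquad
\mathcal L_\infty:=g_2\big(\E\,h(E_X)\big).
\]
Mutual information, its Sibson and Arimoto versions, maximal leakage, $f$-divergence metrics and g-leakage all have this form \cite[Table I]{tvc}.

\subsection{Conditions on the Global Leakage Function}
\begin{condition}\label{c2}
Both $g_1$ and $g_2$ are strictly increasing and differentiable, with positive derivatives.
\end{condition}

\subsection{Composition Theorem for Global Leakage}
\begin{theorem}[{cf.\ \cite[Th.~3]{tvc}}]\label{t3}
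Suppose that Conditions~\ref{c1} and~\ref{c2} hold and that $h$ is convex. Then $\mathcal L_n\le\mathcal L_\infty$ and
\[
\limsup_{n\to\infty}\frac1n\log(\mathcal L_\infty-\mathcal L_n)\le-C .
\]
If $f$ satisfies A5, then the limit exists and equals $-C$.
\end{theorem}
The equality is stated in \cite{tvc} for $A>0$. That hypothesis implies A5.

\section{Privacy and Hypothesis Testing}
An adversary with posterior $P$ who guesses the most likely input is wrong with probability $t(P):=1-\max_xP(x)$. Put
\[
T_n:=t(\pi_n),\qquad e_n:=\E\,T_n ,
\]
so that $e_n$ is the Bayes error. Its exponent is $C$ (Lemma~\ref{l1}). To prove Theorems~\ref{t2} and~\ref{t3} we show that, for each $\epsilon\in(0,1)$, there are constants $c,K>0$ with
\begin{align}
c\,e_n^{1+\epsilon}&\le D_n\le K e_n^{1-\epsilon},\label{eq:cmp1}\\
c\,e_n&\le \E\,h(E_X)-\E\,h(\pi_n)\le K e_n^{1-\epsilon}.\label{eq:cmp2}
\end{align}
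The lower bounds are claimed under the hypotheses for equality in the two theorems.

The delicate inequality is the first one in \eqref{eq:cmp1}. The quantity $D_n$ sees only distributions, so errors in opposite directions might cancel. We exclude this by evaluating two test functions on $L_n$ and $I_X$. The distance to the set of values of $i_X$ detects posteriors near a vertex. A steep exponential detects all the others.

\section{Discussion and Conclusions}\label{s:disc}
The proofs of \eqref{eq:cmp1} and \eqref{eq:cmp2} use nothing about $Y^n$ except that $\pi_n$ is its posterior. They therefore apply to dependent observations and adaptive queries as well. Whenever the Bayes error decays exponentially, the leakage gaps decay with the same exponent.

It is remarked in \cite[Sec.~VI]{tvc} that Theorem~\ref{t2} does not need A1--A4. This is true for channels with positive entries (Remark~\ref{r1}), but in general A3 cannot be dropped. Let $X$ be uniform on $\{1,2,3\}$. Let the channel reveal $X$, except that inputs $1$ and $2$ are replaced by a common erasure symbol with probability $1/2$. Then $C=1$, and $\pi_n$ is either a vertex or $(\frac12,\frac12,0)$. Take PML, $f(P)=\log(3\max_xP(x))$, and change its value at $(\frac12,\frac12,0)$ to $\log3$. The other four axioms still hold, as does Condition~\ref{c1} with $A>0$. However, $L_n=I_X=\log3$, so $D_n=0$.

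Nor can boundedness be dropped from Theorem~\ref{t2}. Take a uniform binary input with rows $(\frac12,\frac12)$ and $(\frac14,\frac34)$, and identify a posterior with its first coordinate. The two log-likelihood ratios have opposite signs and an irrational ratio. Hence there are words $y^{(k)}$, of lengths $n_k\to\infty$, whose posteriors $p_k<\frac34$ decrease strictly to $\frac12$. Replace PML on $(\frac12,\frac34)$ by a negative increasing function with $f(p_k)\le-1/\Pr\{Y^{n_k}=y^{(k)}\}$. The axioms and Condition~\ref{c1} survive, but $D_{n_k}\ge\E\max\{-L_{n_k},0\}\ge1$.

\section{Proofs of the Main Results}
\subsection{Notation}
Fix $\epsilon\in(0,1)$. The positive constants $c$ and $K$ may change from line to line. They depend on $\epsilon$, the prior and the metric, but not on $n$ or the channel.

Powers dominate logarithms, so Condition~\ref{c1} gives a $\delta\in(0,\frac12)$ such that, whenever $z=1-P(x)\le\delta$,
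\begin{align}
0\le i_X(x)-f(P)&\le z^{1-\epsilon},\label{eq:up}\\
i_X(x)-f(P)&\ge z^{1+\epsilon}\quad\text{if }A>0.\label{eq:low}
\end{align}
We take $\delta$ so small that distinct values of $i_X$ differ by more than $2\delta^{1-\epsilon}$.

For a function $\psi$ on $\mathcal P_{\mathcal X}$, define $J_\psi(P):=\sum_xP(x)\psi(E_x)-\psi(P)$. Since $\E\,\pi_n=Q_X$,
\begin{equation}\label{eq:gap}
\E\,\psi(E_X)-\E\,\psi(\pi_n)=\E\,J_\psi(\pi_n).
\end{equation}

\subsection{Auxiliary Lemmas}
The first lemma is classical \cite{chernoff,leang}. For completeness we prove it, by the usual exponential tilting. It is the only place where conditional independence is needed.

\begin{lemma}\label{l1}
$\lim_{n\to\infty}\frac1n\log e_n=-C$.
\end{lemma}
\begin{proof}
For every $P$,
\[
\max_{x\ne x'}\min\{P(x),P(x')\}\le t(P)\le\sum_{x\ne x'}\min\{P(x),P(x')\}.
\]
Fix $x\neq x'$ and let $M_n:=\sum_{y^n}\min\{Q_x^n(y^n),Q_{x'}^n(y^n)\}$. By Bayes' rule, $\E\min\{\pi_n(x),\pi_n(x')\}$ lies between $(\min Q_X)M_n$ and $M_n$. It is thus enough to show that $\frac1n\log M_n\to-\mathscr C(Q_x\|Q_{x'})$. For disjoint supports this is trivial.

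Otherwise, work on the common support. Let $\lambda\in[0,1]$ minimise $Z(\lambda):=\sum_yQ_x(y)^\lambda Q_{x'}(y)^{1-\lambda}$, and let $R:=Q_x^\lambda Q_{x'}^{1-\lambda}/Z(\lambda)$. Let $\mu$ and $\sigma^2$ be the mean and variance of $\log(Q_x/Q_{x'})$ under $R$, and let $S$ be the sum of $n$ independent copies of this variable. Then
\[
M_n=Z(\lambda)^n\,\E\,2^{\min\{(1-\lambda)S,\,-\lambda S\}} .
\]
The minimum in the exponent is at most $0$. Since $Z'(\lambda)=Z(\lambda)\mu\ln2$, the optimality of $\lambda$ gives $(1-\lambda)\mu\ge0$ and $-\lambda\mu\ge0$. The minimum is therefore at least $-|S-n\mu|$. By Jensen's inequality and $\E|S-n\mu|\le\sigma\sqrt n$,
\[
Z(\lambda)^n\,2^{-\sigma\sqrt n}\le M_n\le Z(\lambda)^n. \qedhere
\]
\end{proof}

The next lemma gives all the upper bounds. Its first inequality is the nearest neighbour bound of Cover and Hart \cite{coverhart}.

\begin{lemma}\label{l2}
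Let $U_n:=1-\pi_n(X)$. Then $\E\,U_n\le2e_n$. If $\psi$ is bounded and $|\psi(E_x)-\psi(P)|=O\big((1-P(x))^{1-\epsilon}\big)$ as $P\to E_x$ for each $x$, then
\[
\E|\psi(E_X)-\psi(\pi_n)|\le Ke_n^{1-\epsilon}.
\]
\end{lemma}
\begin{proof}
We have $\E[U_n\mid Y^n]=1-\sum_x\pi_n(x)^2\le1-(1-T_n)^2\le2T_n$. As $\psi$ is bounded, $|\psi(E_x)-\psi(P)|\le K(1-P(x))^{1-\epsilon}$ holds on the whole simplex. By Jensen's inequality, the expectation is at most $K\,\E\,U_n^{1-\epsilon}\le K(2e_n)^{1-\epsilon}$.
\end{proof}

The last lemma uses A3 to carry \eqref{eq:low} away from the vertices.

\begin{lemma}\label{l3}
Suppose that A3 holds and $A>0$. If $t(P)>\delta$, there is an $x$ with $P(x)\ge\delta/m$ and $f(P)\le i_X(x)-\delta^4$.
\end{lemma}
\begin{proof}
Let $H:=\{x:P(x)\ge\delta/m\}$, so that $P(H)\ge1-\delta$. Let $P_H$ be $P$ conditioned on $H$, and put
\[
P_x:=P+(1-\delta)(E_x-P_H),\qquad x\in H .
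\]
Since $(1-\delta)P_H\le P$ in each coordinate, $P_x$ is a probability vector with $1-P_x(x)\le\delta$. Since $P_H(x)\ge P(x)$, we also have $1-P_x(x)\ge\delta(1-P(x))\ge\delta^2$. Hence \eqref{eq:low} gives $f(P_x)\le i_X(x)-\delta^4$. Finally, $P=\sum_{x\in H}P_H(x)P_x$, so by A3 we have $f(P)\le f(P_x)$ for some $x\in H$.
\end{proof}

\subsection{Pointwise Leakage Proofs}
\subsubsection{Proof of Theorem~\ref{t1}}
Lemmas~\ref{l1} and~\ref{l2} give $\E\sum_nU_n\le2\sum_ne_n<\infty$, so $U_n\to0$ almost surely. Once $U_n\le\delta$, \eqref{eq:up} says that $0\le I_X-L_n\le U_n^{1-\epsilon}$. \hfill$\square$

\subsubsection{Proof of Theorem~\ref{t2}}
By Lemma~\ref{l1} it suffices to prove \eqref{eq:cmp1} and then let $\epsilon\to0$. The upper bound follows from \eqref{eq:up} and Lemma~\ref{l2} with $\psi=f$:
\[
D_n\le\E\int\big|\ind[L_n\le l]-\ind[I_X\le l]\big|\,\mathrm dl=\E|L_n-I_X|\le Ke_n^{1-\epsilon}.
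\]

Now assume A3 and $A>0$. If $\phi$ is $\kappa$-Lipschitz on an interval containing the range of $f$, integration by parts gives the easy half of Kantorovich--Rubinstein duality,
\begin{equation}\label{eq:test}
\big|\E\,\phi(I_X)-\E\,\phi(L_n)\big|=\Big|\int\phi'(l)\big(F_{L_n}(l)-F_{I_X}(l)\big)\,\mathrm dl\Big|\le\kappa D_n .
\end{equation}
Put $e_n':=\E\big[T_n\ind[T_n\le\delta]\big]$. Then $e_n\le e_n'+\Pr\{T_n>\delta\}$, and we bound the two terms in turn.

\emph{Near the vertices.} Let $\phi(l):=\min_x|l-i_X(x)|$. This function is $1$-Lipschitz and $\phi(I_X)=0$. Suppose that $T_n\le\delta$, and let $x$ maximise $\pi_n$. By \eqref{eq:up} and the choice of $\delta$, the value of $i_X$ nearest to $L_n$ is $i_X(x)$. So \eqref{eq:low} gives $\phi(L_n)\ge T_n^{1+\epsilon}$. By Jensen's inequality and \eqref{eq:test},
\begin{equation}\label{eq:near}
(e_n')^{1+\epsilon}\le\E\,\phi(L_n)\le D_n .
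\end{equation}

\emph{Away from the vertices.} Let $\phi(l):=(2m/\delta)^{l/\delta^4}$ and $\psi:=\phi\circ f$. As $\psi>0$, we have $J_\psi(P)\ge P(x)\psi(E_x)-\psi(P)$ for every $x$. If $t(P)>\delta$, take $x$ from Lemma~\ref{l3}. Then $\psi(P)\le\frac{\delta}{2m}\psi(E_x)$, and so
\[
J_\psi(P)\ge\frac{\delta}{2m}\psi(E_x)\ge c .
\]
If $t(P)\le\delta$, take $x$ maximising $P$. Then $\psi(P)\le\psi(E_x)$ by \eqref{eq:up}, and so
\[
J_\psi(P)\ge-t(P)\psi(E_x)\ge-Kt(P).
\]
Since $\phi$ is Lipschitz on bounded intervals, \eqref{eq:gap} and \eqref{eq:test} yield
\begin{equation}\label{eq:far}
c\Pr\{T_n>\delta\}-Ke_n'\le\E\,J_\psi(\pi_n)\le KD_n .
\end{equation}

Combining \eqref{eq:near} and \eqref{eq:far}, and using $D_n\le\sup f-\inf f$, we obtain $e_n\le K(e_n'+D_n)\le KD_n^{1/(1+\epsilon)}$. This is the lower bound in \eqref{eq:cmp1}. \hfill$\square$

\begin{remark}\label{r1}
If every $Q_x(y)$ is at least some $w>0$, then A3 can be omitted. Since $U_k\to0$ almost surely, there are a length $k$ and words $y^{(x)}\in\mathcal Y^k$ with $Q_{x'}^k(y^{(x)})\le(\delta/m)Q_x^k(y^{(x)})$ for all $x'\ne x$. Given $Y^n$, let $x$ maximise $\pi_n$. With probability at least $w^k$ the next $k$ observations spell $y^{(x)}$. In that event $w^k\pi_n(x')\le\pi_{n+k}(x')\le\delta/m$ for all $x'\ne x$, so $w^kT_n\le T_{n+k}\le\delta$. Thus $e'_{n+k}\ge w^{2k}e_n$, and \eqref{eq:near} alone gives the lower bound on the rate.
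\end{remark}

\subsection{Global Leakage Proofs}
\subsubsection{Proof of Theorem~\ref{t3}}
The convex function $h$ is bounded above by $\max_xh(E_x)$. It is also bounded below, because the uniform vector equals $\frac1mP+(1-\frac1m)P'$ for the probability vector $P'(x):=(1-P(x))/(m-1)$. By \eqref{eq:up} and the differentiability of $g_1$ at each $i_X(x)$, Lemma~\ref{l2} applies with $\psi=h$. This gives the upper bound in \eqref{eq:cmp2}.

The function $J_h$ is concave, nonnegative and zero at the vertices, so it is an uncertainty function in the sense of DeGroot \cite{degroot}. By \eqref{eq:gap}, $\E\,h(E_X)-\E\,h(\pi_n)=\E\,J_h(\pi_n)\ge0$, and hence $\mathcal L_n\le\mathcal L_\infty$.

Now assume A5. If $J_h$ vanished at the midpoint of an edge, it would vanish along that edge. Then $h$ would be affine there, and could not have a strict local maximum at both ends. As $g_1$ is strictly increasing, this contradicts A5. Therefore
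\[
\gamma:=\min_{x\ne x'}J_h\big(\tfrac12(E_x+E_{x'})\big)>0 .
\]
Let $P(x)\ge P(x')$ be the two largest coordinates of $P$. Then $P$ is a convex combination of vertices and of the midpoint $\frac12(E_x+E_{x'})$, which has weight $2P(x')$. By concavity,
\[
J_h(P)\ge2\gamma P(x')\ge\frac{2\gamma}{m}\,t(P).
\]
Taking expectations gives the lower bound in \eqref{eq:cmp2}.

Finally, $\E\,h(\pi_n)\to\E\,h(E_X)$ by the upper bound, so
\[
\mathcal L_\infty-\mathcal L_n=\big(g_2'(\E\,h(E_X))+o(1)\big)\big(\E\,h(E_X)-\E\,h(\pi_n)\big),
\]
and the derivative is positive. Both claims about the rate now follow from \eqref{eq:cmp2} and Lemma~\ref{l1} on letting $\epsilon\to0$. \hfill$\square$

\end{document}
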